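\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{{\boxtimes k}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
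\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Effective vanishing for weight one syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ein, Lazarsfeld and Yang proved that $K_{p,1}(X,B;L)=0$ when $B$ is $p$-jet very ample and $L$ is sufficiently positive. We give an explicit bound on $L$, valid in every dimension $n$, whose coefficients are polynomials in $p$ of degree at most $n+2$. We also show that, in contrast with the case of curves, no bound independent of $p$ exists when $n\ge 7$, and that the degree in $p$ must grow linearly with $n$.
\end{abstract}

\maketitle

\section*{Introduction}

Ein and Lazarsfeld \cite{EL2} derived the gonality conjecture from a vanishing theorem for the weight one syzygies of a line bundle on a curve, and together with Yang \cite{ELY} they extended that theorem to all dimensions. The higher-dimensional argument ends with an appeal to Serre vanishing, so it does not say how positive the embedding has to be. An estimate was asked for in \cite[Remark 1.9]{ELY}. In this note we give one, and we show that it cannot take the form that it has for curves.

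To state the results, fix a smooth complex projective variety $X$ of dimension $n$ and line bundles $B$ and $L$ on $X$. The group $K_{p,1}(X,B;L)$ of weight one $p^{\text{th}}$ syzygies is the cohomology of the Koszul complex
\[
\Lambda^{p+1}H^0(L)\otimes H^0(B)\to \Lambda^{p}H^0(L)\otimes H^0(B+L)\to \Lambda^{p-1}H^0(L)\otimes H^0(B+2L).
\]
A subspace $V\subseteq H^0(X,B)$ is \emph{$p$-jet very ample} if it maps onto $B\otimes\OO_X/\frakm_{x_1}^{a_1}\cdots\frakm_{x_s}^{a_s}$ for all points $x_i$ and all multiplicities with $\sum a_i\le p+1$. One says the same of $B$ if this holds for $V=H^0(X,B)$. The main theorem of \cite{ELY} is that for such $B$ the group $K_{p,1}(X,B;L)$ vanishes once $L$ is sufficiently positive.

Later work has clarified the hypothesis on $B$. Agostini \cite{Ag} showed that the vanishing forces $B$ to be $p$-very ample. On surfaces this weaker condition is also sufficient, by Agostini for $p\le3$ and by Choi, Lacini, Park and Sheridan \cite[Theorem H]{CLPS} in general, again for $L$ sufficiently positive. Explicit bounds on $L$ are known when $B$ is a suitable adjoint bundle \cite{EL1}, or under hypotheses on Castelnuovo--Mumford regularity \cite{Ba}, \cite{Du}. Under the jet hypothesis alone, for $p\ge1$, we know of such bounds only on curves. There Rathmann \cite[Theorem 1.2]{Ra} proved that $H^1(L)=H^1(L-B)=0$ suffices, and Niu and Park \cite{NP} have sharpened this.

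Our first result is effective in every dimension.

\begin{theoremalpha}\label{ThmA}
Let $A$ be a very ample line bundle on $X$, and put $H=K_X+(n+2)A$. Suppose that $B$ is $p$-jet very ample for some $p\ge1$, and that
\[
L\ -\ (np+n+2)\binom{n+p}{n}\,(B+pH)
\]
is nef. Then $K_{p,1}(X,B;L)=0$.
\end{theoremalpha}

\noindent For $p=0$ it is enough that $L-K_X-nB$ be ample, by Castelnuovo--Mumford regularity and Kodaira vanishing.

Rathmann's condition does not involve $p$, and it is natural to hope for the same in higher dimensions. To formulate this, let $c(n,p)$ be the least positive integer $c$ such that, for every $X$ of dimension $n$ and every $p$-jet very ample $B$,
\[
L-c\,\big(K_X+(n+2)B\big)\ \text{ nef}\quad\Longrightarrow\quad K_{p,1}(X,B;L)=0 .
\]
Rathmann's theorem gives $c(1,p)=1$ for all $p\ge1$. Taking $A=B$ in Theorem \ref{ThmA} shows that $c(n,p)$ is always finite, and that for fixed $n$
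\[
c(n,p)\ \le\ (p+1)(np+n+2)\binom{n+p}{n}\ =\ O(p^{\,n+2}).
\]
It turns out that growth of this kind is unavoidable.

\begin{theoremalpha}\label{ThmB}
\textup{(i)} If $n\ge7$, then $c(n,p)\to\infty$ as $p\to\infty$.

\textup{(ii)} If $n\ge15$, there is a constant $\eps_n>0$ such that $c(n,p)\ge\eps_n\,p^{(n-10)/4}$ for all $p\ge 1$.
\end{theoremalpha}

\noindent So for large $n$ the best possible bound grows like a power of $p$, with exponent between $(n-10)/4$ and $n+2$. We do not determine the exact exponent. However, Theorem \ref{ThmA} is proved by verifying a sufficient condition due to Green, as in \cite{ELY}, and for that condition the estimate is sharp up to a factor $O(p^6)$ (Proposition \ref{Green.sharp}).

By duality, Theorem \ref{ThmA} gives an effective form of \cite[Corollary C(ii)]{ELY}, which we state for pluricanonical embeddings.

\begin{corollaryalpha}\label{CorC}
Suppose that $K_X$ is $p$-jet very ample, with $p\ge1$, and that $H^i(X,\OO_X)=0$ for $0<i<n$. Write $r_m=h^0(mK_X)-1$. Then
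\[
K_{r_m-n-p,\,n}(X;mK_X)=0\quad\text{for}\quad m\ge(np+n+2)(np+3p+1)\binom{n+p}{n}.
\]
\end{corollaryalpha}

Theorem \ref{ThmA} is proved in \S1. As in \cite{ELY}, one has a surjection of sheaves $H^0(B)\otimes\OO\to\EE_B$ on $X^{p+1}$, and must show that a twist of it is surjective on global sections. Imagine for a moment that $\EE_B$ were a direct sum of $N$ copies of a line bundle. Cramer's rule would show that each $N\times N$ minor of the map kills the cokernel on global sections. These minors have no common zero, so Castelnuovo--Mumford regularity would finish the proof. In reality $\EE_B$ is not locally free when $n\ge2$, but near any point it has $N=\binom{n+p}{n}$ generators. A projection $X\to\PP^n$ supplies such generators with controlled denominators, and this is enough to run the argument.

Theorem \ref{ThmB} is the subject of \S2. We use curvilinear subschemes of length $p+1$ whose direction turns very quickly as their support moves over an abelian surface. A linear series can separate all $p$-jets and still be small along such a family, so small that Riemann--Roch produces more Koszul cycles than boundaries. A quotient construction then makes the series complete, at the cost of one more dimension.

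We write tensor products of line bundles additively. References to \cite{ELY} follow the numbering of the arXiv version.

\section{Proof of Theorem \ref{ThmA}}

Throughout this section $p\ge1$, and we put
\[
k=p+1,\qquad N=\binom{n+p}{n}.
\]
By Kodaira vanishing and Mumford's theorem, $H-A=K_X+(n+1)A$ is globally generated. For a line bundle $Q$ on $X$, let $Q_i$ be its pull-back to $X^k$ from the $i^{\text{th}}$ factor, and let $Q^\bk=Q_1+\dots+Q_k$.

We begin by recalling the framework of \cite{ELY}. Number the factors of $X\times X^k$ from $0$ to $k$. Let $\Delta_{ij}$ be the locus $x_i=x_j$, with ideal sheaf $I_{ij}$; for $i,j\ge1$ we use the same notation on $X^k$. Let $Z=\Delta_{01}\cup\dots\cup\Delta_{0k}$ with its reduced structure, and set
\[
\EE_B=pr_{2,*}\big(pr_1^*B\otimes\OO_Z\big).
\]
Restriction to $Z$ gives a map $\ev_B:H^0(B)\otimes\OO_{X^k}\to\EE_B$, and hence
\begin{equation}\label{Green.map}
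H^0(X,B)\otimes H^0\big(X^k,L^\bk\big)\lra H^0\big(X^k,\EE_B\otimes L^\bk\big).
\end{equation}
The following facts are Lemma 1.2, Lemma 1.5 and Proposition 1.1 of \cite{ELY}. The last one goes back to Green \cite{G2}.

\begin{proposition}\label{ELY.facts}
\textup{(i)} $I_Z=I_{01}\cdots I_{0k}=I_{01}\otimes\dots\otimes I_{0k}$.

\textup{(ii)} The sheaf map $\ev_B$ is surjective if and only if $B$ is $p$-jet very ample.

\textup{(iii)} If $L$ is globally generated, $H^1(X,L)=0$, and \eqref{Green.map} is surjective, then $K_{p,1}(X,B;L)=0$.
\end{proposition}

We need two further properties of $\EE_B$. The first is the beginning of a resolution used by Yang \cite{Ya}, and the second is proved in the manner of \cite{BEL}.

\begin{lemma}\label{EB}
\textup{(i)} $\EE_B$ is the subsheaf of $B_1\oplus\dots\oplus B_k$ consisting of those $(f_1,\dots,f_k)$ for which $f_i=f_j$ along $\Delta_{ij}$ for all $i<j$.

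\textup{(ii)} If $B$ is nef and $Q-K_X-npA$ is ample, then $H^i(X^k,\EE_B\otimes Q^\bk)=0$ for $i>0$.
\end{lemma}

\begin{proof}
For (i) it suffices to check the exactness of
\[
0\lra\OO_Z\lra\bigoplus_i\OO_{\Delta_{0i}}\lra\bigoplus_{i<j}\OO_{\Delta_{0i}\cap\Delta_{0j}} .
\]
This is \'etale local, so we may take $X=\mathbf A^n$. In the coordinates $x_0$ and $x_i-x_0$ all the ideals are monomial. The part of the sequence belonging to a given monomial is either zero or the start of the augmented cochain complex of a simplex, so it is exact.

For (ii), add the components of $Z$ one at a time. By Proposition \ref{ELY.facts}(i), this filters $\EE_B$ with quotients $B_j\otimes\mathfrak a_j$, where $\mathfrak a_j=I_{1j}\cdots I_{j-1,j}$. Locally the factors of $\mathfrak a_j$ are ideals of smooth subvarieties of codimension $n$ in disjoint sets of variables. Hence the multiplier ideal $\mathcal J(\mathfrak a_j^n)$ equals $\mathfrak a_j$ \cite[\S\S9.3, 9.5]{PAG}. Moreover $\mathfrak a_j\otimes(pA)^\bk$ is globally generated, since each $I_{ij}\otimes(A_i+A_j)$ is. As $B_j+(Q-K_X-npA)^\bk$ is ample, Nadel vanishing \cite[\S9.4]{PAG} shows that $\mathfrak a_j\otimes B_j\otimes Q^\bk$ has no higher cohomology.
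\end{proof}

Next we treat the model case of $\OO(p)$ on $\PP=\PP^n$. This bundle is $p$-jet very ample, and $W=H^0(\PP,\OO(p))$ has dimension $N$. So on $\PP^k=\PP\times\dots\times\PP$ there is an exact sequence
\begin{equation}\label{model}
0\lra\MM\lra W\otimes\OO\lra\EE_{\OO(p)}\lra0 .
\end{equation}
Part (i) of the next lemma is a variant of Green's vanishing theorem for projective space \cite{G2}.

\begin{lemma}\label{Pn}
\textup{(i)} Let $F_1,\dots,F_k$ be $0$-regular vector bundles on $\PP$. Then $\MM\otimes(F_1\boxtimes\dots\boxtimes F_k)$ has no higher cohomology, and $H^1(\PP\times\PP,I_\Delta\otimes(F_1\boxtimes F_2))=0$.

\textup{(ii)} $\MM\otimes\OO(1)^\bk$ is globally generated.
\end{lemma}

\begin{proof}
If $F$ is $0$-regular, the kernel $M_F$ of the surjection $H^0(F)\otimes\OO_\PP\to F$ is $1$-regular, and $Rpr_{1,*}(I_\Delta\otimes pr_2^*F)=M_F$. Also $\MM=Rpr_{2,*}(I_Z\otimes pr_1^*\OO(p))$. By Proposition \ref{ELY.facts}(i) and the K\"unneth formula, the groups in (i) are therefore
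\[
H^i\big(\PP,M_{F_1}\otimes\dots\otimes M_{F_k}(p)\big)\quad\text{and}\quad H^1(\PP,F_1\otimes M_{F_2}).
\]
Regularity is subadditive for tensor products of vector bundles on $\PP$ \cite[Proposition 1.8.9]{PAG}. So $\bigotimes M_{F_j}$ is $(p+1)$-regular and $F_1\otimes M_{F_2}$ is $1$-regular, which gives (i).

A point of $\PP$ is the zero scheme of a section of $T_\PP(-1)$. The Koszul complex of this section, twisted by $\OO(1)$, resolves the point by the $0$-regular bundles $\Omega^a_\PP(a+1)$. Taking exterior tensor products, we resolve any point $y\in\PP^k$ by a complex $R_\bullet$ with $R_0=\OO(1)^\bk$. By (i), the terms of $\MM\otimes R_\bullet$ have no higher cohomology. Its homology sheaves are supported at $y$, so they have none either. It follows that $H^0(\MM\otimes R_0)$ maps onto the fibre of $\MM\otimes R_0$ at $y$.
\end{proof}

Now fix a point $w=(w_1,\dots,w_k)\in X^k$, the $w_i$ not necessarily distinct. A general choice of $n+1$ sections $t_0,\dots,t_n$ of $A$ defines a finite flat map
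\[
t:X\lra\PP
\]
that is \'etale at each $w_i$ and sends distinct $w_i$ to distinct points, with $t_0(w_i)\ne0$ for all $i$. If $Q$ is nef, then $t_*(H+Q)$ is a $0$-regular vector bundle by Kodaira vanishing. Let
\[
Y=X\times_\PP X\ \subseteq\ X\times X .
\]
Thus $Y$ contains the diagonal $\Delta$, and coincides with it near each of the points $(w_i,w_j)$. The next lemma, a version of the classical double point construction, provides the denominators.

\begin{lemma}\label{conductor}
There is a section $h$ of $H\boxtimes H$ such that $h\cdot I_\Delta\subseteq I_Y$ and $h(w_i,w_j)\ne0$ for all $i,j$.
\end{lemma}

\begin{proof}
The ideal $\mathfrak c=(I_Y:I_\Delta)$ is trivial near each $(w_i,w_j)$, so it is enough to show that $\mathfrak c\otimes(H\boxtimes H)$ is globally generated. The projection $Y\to X$ is finite and flat, its dualizing sheaf is the pull-back of the line bundle $\omega_{X/\PP}=H-A$, and $\Delta$ is a section of it. By duality,
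\[
\mathfrak c/I_Y=\mathcal{H}om_{\OO_Y}(\OO_\Delta,\OO_Y)\cong\OO_\Delta(A-H).
\]
We obtain an exact sequence
\[
0\lra I_Y\otimes(H\boxtimes H)\lra\mathfrak c\otimes(H\boxtimes H)\lra\OO_\Delta(H+A)\lra0 .
\]
The right-hand term is globally generated. By flatness $I_Y$ is the pull-back of the ideal of the diagonal of $\PP\times\PP$. Therefore $I_Y\otimes(A\boxtimes A)$ is globally generated, and hence so is the left-hand term. Its $H^1$ vanishes by Lemma \ref{Pn}(i), applied with $F_1=F_2=t_*H$. The lemma follows.
\end{proof}

Here is the main step.

\begin{proposition}\label{Cramer}
Assume that $B$ is $p$-jet very ample, and put $G=B+pH$. There is a section $\delta$ of $(NG)^\bk$ with $\delta(w)\ne0$ having the following property. If $Q$ is nef and $f\in H^0(\EE_B\otimes Q^\bk)$, then $\delta f$ lies in the image of the map \eqref{Green.map} for $L=Q+NG$.
\end{proposition}

\begin{proof}
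Pull back \eqref{model} by the flat map $X^k\to\PP^k$ and twist by $G^\bk$, to get
\[
0\lra\MM'\lra W\otimes G^\bk\overset{\eta}{\lra}\EE'\lra0 .
\]
Lemma \ref{Pn} has two consequences. First, $\MM'$ is globally generated, because $G-A$ is. Second, $H^1(\MM'\otimes Q^\bk)=0$ for every nef $Q$, because $t_*(G+Q)$ is $0$-regular.

Let $Y_{ij}\subseteq X^k$ be the scheme defined by $t(x_i)=t(x_j)$. By Lemma \ref{EB}(i) for $\PP$ and flatness, $\EE'$ consists of the tuples in $\bigoplus_i(pA_i+G^\bk)$ whose $i^{\text{th}}$ and $j^{\text{th}}$ entries agree along $Y_{ij}$ for all $i<j$. Choose $s\in H^0(B)$ vanishing at none of the $w_i$, and put
\[
g=\prod_{i<j}h(x_i,x_j)\ \in\ H^0\big((pH)^\bk\big).
\]
We claim that there is a map of sheaves $\mu:\EE_B\to\EE'$ given by
\[
\mu(f)_i\ =\ g\cdot t_0(x_i)^p\cdot f_i\cdot\prod_{l\ne i}s(x_l).
\]
Indeed, without the factor $g$ the $i^{\text{th}}$ and $j^{\text{th}}$ entries agree along $\Delta_{ij}$. By Lemma \ref{conductor} they agree along $Y_{ij}$ after multiplication by $g$. The map $\mu$ is injective. It is an isomorphism near $w$, since there $Y_{ij}=\Delta_{ij}$ and $g$, $t_0(x_i)$, $s(x_i)$ are units.

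By the second consequence above, with $Q=\OO_X$, each $\mu(v)$ with $v\in H^0(B)$ has the form $\eta(c)$ for some $c\in W\otimes H^0(G^\bk)$. Consider all pairs $(v,c)$ with $\mu(v)=\eta(c)$. Those with $v=0$ generate $\MM'$. Since $\ev_B$ is surjective, the sections $\mu(v)$ generate $\EE'$ near $w$. Therefore the sections $c$ that occur generate $W\otimes G^\bk$ near $w$. Pick pairs $(v_1,c_1),\dots,(v_N,c_N)$ such that the $c_\alpha$ give a basis of the fibre at $w$, and set
\[
\delta=\det(c_1,\dots,c_N)\ \in\ H^0\big((NG)^\bk\big).
\]
Then $\delta(w)\ne0$.

Now let $f\in H^0(\EE_B\otimes Q^\bk)$. Using the second consequence again, write $\mu(f)=\eta(c)$ with $c\in W\otimes H^0((G+Q)^\bk)$. Cramer's rule gives
\[
\delta c=\sum_\alpha a_\alpha c_\alpha,\qquad a_\alpha\in H^0\big((NG+Q)^\bk\big).
\]
Applying $\eta$ we find $\mu(\delta f)=\mu(\sum a_\alpha v_\alpha)$. Since $\mu$ is injective, $\delta f=\sum a_\alpha v_\alpha$.
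\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
The hypothesis is that $L-(nk+2)NG$ is nef. As $w$ varies, the sections $\delta$ of Proposition \ref{Cramer} span a base point free subspace $\Sigma\subseteq H^0((NG)^\bk)$. The image of \eqref{Green.map} contains the image of the multiplication map
\begin{equation}\label{mult}
\Sigma\otimes H^0\big(\EE_B\otimes(L-NG)^\bk\big)\lra H^0\big(\EE_B\otimes L^\bk\big).
\end{equation}
The Koszul complex of $\Sigma$ is locally split exact, and $\dim X^k=nk$. So \eqref{mult} is surjective provided that
\[
H^i\big(X^k,\EE_B\otimes(L-(i+1)NG)^\bk\big)=0\quad\text{for }1\le i\le nk .
\]
For these $i$, the bundle $L-(i+1)NG$ is the sum of $NG$ and a nef bundle. Furthermore
\[
NG-K_X-npA=NB+(Np-1)(H-A)+(Np-np+n+1)A
\]
is ample, as $N>n$. Thus Lemma \ref{EB}(ii) gives the required vanishing, and \eqref{Green.map} is surjective. Finally $L-H$ is nef, so $L$ is globally generated and $H^1(L)=0$. Proposition \ref{ELY.facts}(iii) completes the proof.
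\end{proof}

\begin{proof}[Proof of Corollary \ref{CorC}]
Apply Theorem \ref{ThmA} with $A=B=K_X$, so that $B+pH=(np+3p+1)K_X$. For $L=mK_X$, the hypothesis on $\OO_X$ and Kodaira vanishing give $H^i(X,jL)=0$ for $0<i<n$ and all $j\in\mathbf Z$. Green's duality theorem \cite[Theorem 2.c.6]{G1} then identifies the group in question with the dual of $K_{p,1}(X,K_X;L)$.
\end{proof}

\section{Non-vanishing theorems}

We will deduce Theorem \ref{ThmB} from a more precise statement.

\begin{theorem}\label{examples}
Fix $n\ge7$. For each $p\gg0$ there are an integer $e=e(p)$, a smooth projective variety $X$ of dimension $n$ with $K_X$ nef, and a $p$-jet very ample line bundle $B$ on $X$, such that
\[
K_{p,1}(X,B;\,eB+aK_X)\ne0\quad\text{for all }a\gg0 .
\]
Here $e(p)\to\infty$ as $p\to\infty$. If $n\ge15$, then $e(p)$ is bounded below by a positive multiple of $p^{(n-10)/4}$.
\end{theorem}

\noindent If $c\le e/(n+2)$ and $a\ge c$, then $eB+aK_X-c(K_X+(n+2)B)$ is nef. Hence $c(n,p)>e(p)/(n+2)$, and Theorem \ref{ThmB} follows.

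The proof has three parts. We first show that any $p$-jet very ample series on an abelian variety is cut out by a complete one in one more dimension. We then construct maps from an abelian surface to projective space that have large degree but are normal in low degree. Finally we use these maps to build the family of subschemes and count dimensions. We continue to write $k=p+1$.

A tensor product of $p$ very ample bundles is $p$-jet very ample \cite{BS}. We also need a relative criterion.

\begin{lemma}\label{product}
Let $\pi:X\to Y$ be a smooth morphism of smooth projective varieties. Suppose that $V'\subseteq H^0(X,B')$ restricts to a $p$-jet very ample series on every fibre, and that $V''\subseteq H^0(Y,B'')$ is $p$-jet very ample. Then $V'\cdot\pi^*V''$ is $p$-jet very ample.
\end{lemma}

\begin{proof}
Let $\sum a_ix_i$ be an effective cycle of degree at most $p+1$, with image $\sum b_yy$, and trivialize $B''$ near the points $y$. Then $M=\bigoplus_iB'/\frakm_{x_i}^{a_i}B'$ is a module over $R=\prod_y\OO_Y/\frakm_y^{b_y}$. Since $V''$ maps onto $R$, the image of $V'\cdot\pi^*V''$ in $M$ is the $R$-submodule generated by $V'$. For each $y$ the space $V'$ maps onto $M/\frakm_yM$, by the hypothesis on the fibres. Now apply Nakayama's lemma to each factor of $R$.
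\end{proof}

The next construction is in the spirit of Godeaux and Serre \cite{Se}.

\begin{proposition}\label{complete}
Let $X_0$ be an abelian variety, and let $V\subseteq H^0(X_0,B_0)$ be $p$-jet very ample, with $p\ge1$. Then $X_0$ is a fibre of a smooth projective morphism $\pi:X\to C$ onto a smooth projective curve of genus at least $2$, such that:
\begin{itemize}
\item[(i)] $K_X=\pi^*K_C$;
\item[(ii)] $B_0$ extends to a $p$-jet very ample line bundle $B$ on $X$;
\item[(iii)] the image of $H^0(X,B)\to H^0(X_0,B_0)$ is $V$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $W=H^0(X_0,B_0)$, and let $\Gamma$ be the finite group of translations preserving $B_0$. The theta group $\widetilde\Gamma$, a central extension of $\Gamma$ by $\CC^*$, acts on $B_0$, and its representation on $W$ is irreducible \cite[\S1]{Mu}.

Take a vector space $U$ of dimension $\dim W+1$, and let $\PP$ be the projective space of lines in $\Hom(U,W)$. The maps that are not surjective form a subset of codimension $2$ in $\PP$. Fix $\phi_0:U\to W$ with image $V$. The group $\Gamma$ acts on $\PP$. An element fixing $[\phi]$ acts on $\phi(U)$ by a scalar, so it is trivial if $\phi(U)$ is very ample. In particular the stabilizer is trivial when $\phi$ is surjective and when $\phi=\phi_0$.

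Let $P=(\PP/\Gamma)\times\PP^3$, let $q_0\in P$ be a point over $[\phi_0]$, and put $r=\dim P-1=\dim\PP+2$. Define $C\subseteq P$ to be the intersection of $r$ general divisors through $q_0$ in a large multiple of an ample linear system. Then every point of $C$ other than $q_0$ lies over a surjective $\phi$, and $C$ is a smooth connected curve in the smooth locus of $P$.

We claim that $C\to\PP^3$ is an embedding. The length two subschemes of the smooth locus of $P$ that lie in a fibre over $\PP^3$ form a family of dimension $2r-1$. Each one not containing $q_0$ imposes $2r$ conditions on the equations of $C$. Those containing $q_0$ form a family of dimension $r-2$, and each imposes $r$ conditions. So none of them lies in $C$, which proves the claim.

The preimage $\widetilde C\subseteq\PP\times\PP^3$ is \'etale over $C$. It is a complete intersection of divisors of large bidegree, so it is connected and $K_C$ is ample. The Koszul resolution of $\OO_{\widetilde C}$ and Kodaira vanishing show that
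\[
H^0\big(\widetilde C,\OO(1,p)\big)=H^0\big(\PP\times\PP^3,\OO(1,p)\big)=U\otimes W^*\otimes H^0\big(\PP^3,\OO(p)\big).
\]

Now put $X=(X_0\times\widetilde C)/\Gamma$, and let $\pi:X\to C$ be the projection. Statement (i) holds because translations preserve a volume form on $X_0$. The centre $\CC^*$ acts with opposite weights on $B_0$ and $\OO_\PP(1)$. Hence $B_0\boxtimes\OO(1,0)$ descends to a line bundle $B'$ on $X$. Set $B=B'+\pi^*\OO_C(p)$, where $\OO_C(1)$ comes from $\PP^3$. By Schur's lemma,
\[
H^0(X,B)=(W\otimes W^*)^{\widetilde\Gamma}\otimes U\otimes H^0\big(\PP^3,\OO(p)\big)=U\otimes H^0\big(\PP^3,\OO(p)\big).
\]
Here $U$ is a space of sections of $B'$, and its restriction to a fibre lying over $[\phi]$ is $\phi(U)$. This is $V$ on the fibre over $q_0$, which proves (iii), and it is $W$ on every other fibre. Lemma \ref{product} now gives (ii).
\end{proof}

For the rest of the paper, $S$ is an abelian surface with a very ample line bundle $\Theta$ such that $h^0(\Theta)=5$; such surfaces exist by \cite{HM}. All the line bundles that we use on $S$ are numerically multiples of $\Theta$. One of class $u\Theta$ with $u>0$ has $5u^2$ sections and no higher cohomology. Multiplication by an integer $\ell$ on $S$ is denoted $[\ell]$, so that $[\ell]^*\Theta\equiv\ell^2\Theta$. We repeatedly use the following consequence of the Koszul complex:
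\begin{equation}\label{CM}
\begin{gathered}
\text{if $T\subseteq H^0(D)$ is base point free and $Q-2D$ is ample,}\\
\text{then }\ T\cdot H^0(Q)=H^0(Q+D).
\end{gathered}
\end{equation}

\begin{lemma}\label{fast}
Fix $m\ge4$. For each large prime $\ell$, put $\Lambda_0=[\ell]^*\Theta$. There are a base point free subspace $T_0\subseteq H^0(\Lambda_0)$ of dimension at most $m$ and an integer $d=d(\ell)$ such that, for all $j\ge d$, the bundle
\[
\ker\big(\Sym^jT_0\otimes\OO_S\lra j\Lambda_0\big)\otimes3\Theta
\]
is globally generated. If $m\ge12$ one can take $d=O(\ell^{4/(m-7)})$.
\end{lemma}

\begin{proof}
Write $T_0^{\,j}$ for the image of $\Sym^jT_0$ in $H^0(j\Lambda_0)$. It suffices to arrange that
\begin{equation}\label{normal}
T_0^{\,j}\cdot H^0(2\Theta)=H^0(j\Lambda_0+2\Theta)\quad\text{for all }j\ge d .
\end{equation}
For then the kernel $\KK$ satisfies $H^1(\KK\otimes2\Theta)=H^2(\KK\otimes\Theta)=0$, so that $\KK\otimes3\Theta$ is $0$-regular with respect to $\Theta$.

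For the first assertion take $T_0$ general of dimension $4$, defining a finite map $f:S\to\PP^3$. Subschemes of $S$ of length $4$ form a family of dimension $8$, and each imposes independent conditions on $H^0(\Lambda_0)$. For such a subscheme to lie in a fibre of $f$, a $4\times4$ matrix must have rank at most $1$, which is a condition of codimension $9$ on $T_0$. So all fibres of $f$ have length at most $3$. As $2\Theta$ is $2$-jet very ample, the map $H^0(2\Theta)\otimes\OO_{\PP^3}\to f_*(2\Theta)$ is surjective. Serre vanishing now gives \eqref{normal} for some $d$.

Suppose next that $q=m-7\ge5$. Let $\Pi\cong\mathbf F_\ell^4$ be the group of $\ell$-torsion line bundles $P_\chi$ on $S$. The section ring of $\Lambda_0$ is graded by $\Pi$:
\[
H^0(j\Lambda_0)=\bigoplus_{\chi\in\Pi}H^0(j\Theta+P_\chi).
\]
Let $h$ be the least integer with $h^q\ge\binom{q+2}{2}\ell^4$. Then $h\le\ell$ for large $\ell$. Put $b=2qh$.

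\emph{Claim.} There are $\chi_1,\dots,\chi_{q+2}\in\Pi$ such that, for every set $I$ of $q$ indices, each element of $\Pi$ has the form $\sum_{i\in I}a_i\chi_i$ with $a_i\ge0$ and $\sum a_i\le b$.

This is a standard count for random Cayley graphs (compare \cite{AG}). Choose the $\chi_i$ independently and uniformly. Let $\varphi_I:\{0,\dots,h-1\}^I\to\Pi$ send $a$ to $\sum a_i\chi_i$, and let $n_I$ be the number of ordered pairs with the same image. By Cauchy--Schwarz,
\[
n_I\ \ge\ h^{2q}/|\operatorname{im}\varphi_I|\ \ge\ h^{2q}/\ell^4 .
\]
Two distinct vectors have the same image with probability $\ell^{-4}$. So the non-negative quantity $n_I-h^{2q}/\ell^4$ has mean less than $h^q$. Summing over $I$, we find a choice of the $\chi_i$ for which
\[
n_I-h^{2q}/\ell^4\ <\ \tbinom{q+2}{2}h^q\ \le\ h^{2q}/\ell^4\quad\text{for all }I.
\]
Each $\operatorname{im}\varphi_I$ then contains more than half of $\Pi$. Hence every element of $\Pi$ is a sum of two of its members, and the Claim follows.

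The bundles $\Theta+P_{\chi_i}$ are translates of $\Theta$, so we can choose sections $z_i\in H^0(\Theta+P_{\chi_i})$ no three of which have a common zero. Let
\[
T_0=H^0(\Theta)+\langle z_1,\dots,z_{q+2}\rangle\ \subseteq\ H^0(\Lambda_0).
\]
This is base point free, of dimension at most $q+7=m$. At each point of $S$ at least $q$ of the $z_i$ are non-zero. By the Claim, $T_0^{\,b}$ therefore contains a base point free subspace of $H^0(b\Theta+P_\chi)$ for every $\chi$; monomials of degree less than $b$ are padded with sections of $\Theta$.

Let $j_0$ be such that $H^0(\Theta)^j=H^0(j\Theta)$ for $j\ge j_0$; it does not depend on $\ell$. By \eqref{CM}, for $j\ge d=3b+j_0+1$ the space $T_0^{\,j}$ contains every $H^0(j\Theta+P_\chi)$. Thus $T_0^{\,j}=H^0(j\Lambda_0)$, and one more application of \eqref{CM} gives \eqref{normal}. Finally $d=O(\ell^{4/q})$.
\end{proof}

We can now describe the varieties. Let $m=n-3$, and let $F$ be an abelian variety of dimension $m$ with a $p$-jet very ample line bundle $B_F$. Choose a trivialization of $B_F$ near $0\in F$, and local coordinates at $0$ spanning a vector space $T$. Then $H^0(B_F)$ maps onto the algebra of jets
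\[
J=\OO_F/\frakm_0^{p+1}=\bigoplus_{j=0}^p\Sym^jT,
\]
and the same is true for the positive multiples of $B_F$. Put
\[
\Theta_1=[p]^*(3\Theta),\qquad B_S=\Theta_1+p\Theta,\qquad X_0=S\times F,\qquad B_0=B_S\boxtimes B_F,
\]
and let $\Xi=S\times\Spec J\subseteq X_0$. Note that $\Theta_1\equiv3p^2\Theta$ and $B_S\equiv(3p^2+p)\Theta$.

\begin{lemma}\label{small}
Let $J\otimes\Theta_1\to\GG$ be a surjection onto a vector bundle of rank $r$ on $S$, with globally generated kernel. Then there are $X\supseteq X_0$ and $B$ satisfying \textup{(i)} and \textup{(ii)} of Proposition \ref{complete}, and a subspace $V_0\subseteq H^0(\GG)$ of dimension at most $r+2$, such that the image of
\[
H^0(X,B)\lra H^0(\Xi,B|_\Xi)=H^0(S,J\otimes B_S)\lra H^0(S,\GG\otimes p\Theta)
\]
lies in $V_0\cdot H^0(p\Theta)$.
\end{lemma}

\begin{proof}
The composition $H^0(B_F)\otimes\Theta_1\to J\otimes\Theta_1\to\GG$ is surjective, and its kernel is again globally generated. Since $S$ is a surface, $r+2$ general elements of the image of $H^0(B_F)\otimes H^0(\Theta_1)$ generate $\GG$. Let $V_0$ be their span, and let $V'\subseteq H^0(X_0,\Theta_1\boxtimes B_F)$ be its preimage. Then $V'$ generates the bundle $H^0(B_F)\otimes\Theta_1$. In other words, it restricts onto $H^0(B_F)$ on every fibre of $X_0\to S$. By Lemma \ref{product}, $V=V'\cdot H^0(p\Theta)$ is $p$-jet very ample. Apply Proposition \ref{complete} to $V$.
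\end{proof}

We record two observations about these examples. First, suppose that $\GG$ is a sum of $r$ line bundles of classes $a_j\Theta$, and that $R\equiv u\Theta$, with $a_j,u>0$. Comparing $(r+2)u^2$ with $\sum(u+a_j)^2$ shows that
\begin{equation}\label{count}
\sum a_j^2>2u\Big(u-\sum a_j\Big)\quad\Longrightarrow\quad V_0\cdot H^0(R)\ne H^0(\GG\otimes R).
\end{equation}
The inequality is homogeneous, so classes may be measured in any unit.

Second, let $e\ge3$ and $L=eB+aK_X$ with $a\gg0$. Write $L=L'+L''$, where
\[
L'=(e-1)B+a'K_X,\qquad L''=B+a''K_X,\qquad a',a''\gg0 .
\]
Since $K_C$ is ample, Serre vanishing shows that all sections of $L'$, $L''$ and $B+L'$ on $X_0$ extend to $X$. So we can find sections $\sigma\in H^0(L')$, $f\in H^0(B+L')$ and $g_0,\dots,g_p\in H^0(L'')$ with
\begin{equation}\label{sections}
\sigma|_\Xi=\bar\sigma\otimes1,\qquad f|_\Xi=\bar f\otimes\mu,\qquad g_i|_\Xi=b_i\otimes\mu_i,
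\end{equation}
for arbitrary $\bar\sigma\in H^0((e-1)B_S)$, $\bar f\in H^0(eB_S)$, $b_i\in H^0(B_S)$ and $\mu,\mu_i\in J$. Moreover
\begin{equation}\label{span}
\text{the products }\ \bar f\,\bar\sigma^{\,p}\,b_0\cdots b_p\ \text{ span }\ H^0\big(S,(ke+1)B_S\big).
\end{equation}
Indeed, $p^{\text{th}}$ powers span $\Sym^p$ in characteristic zero. The span therefore contains $H^0(eB_S)\cdot H^0(B_S)^{p(e-1)+k}$, which is the whole space by \eqref{CM}.

\begin{proof}[Proof of Theorem \ref{examples}]
We have $m=n-3\ge4$. Given a large $p\ge200$, choose a prime $\ell\ge23$ to which Lemma \ref{fast} applies, with
\[
9\,d(\ell)^2\le p .
\]
This can be done in such a way that $\ell\to\infty$ with $p$. When $n\ge15$, Lemma \ref{fast} and Bertrand's postulate allow us to take $\ell$ larger than a constant times $p^{(m-7)/8}$. Put $d=d(\ell)$ and
\[
e=\lfloor\ell^2/144\rfloor .
\]
Then $e\ge3$ and $e\ge\ell^2/288$, so $e$ grows as asserted.

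Let $\Lambda=[p]^*\Lambda_0\equiv p^2\ell^2\Theta$. Choose a surjection $T\to T_0$, and pull back by $[p]$ to get a surjection $\lambda:T\otimes\OO_S\to\Lambda$. It induces a surjection of $\OO_S$-algebras
\[
J\otimes\OO_S\lra\OO_S\oplus\Lambda\oplus2\Lambda\oplus\dots\oplus p\Lambda .
\]
This defines a subscheme $\xi\subseteq\Xi$, for which the projection $\tau:\xi\to S$ is finite and flat of degree $k$. Take
\[
\GG=\bigoplus_{j=d}^p(\Theta_1+j\Lambda).
\]
The kernel of $J\otimes\Theta_1\to\GG$ is a direct sum of copies of $\Theta_1$ and of pull-backs by $[p]$ of the bundles in Lemma \ref{fast}. So it is globally generated. Let $X$, $B$ and $V_0$ be given by Lemma \ref{small}, and let $L=eB+aK_X$ with $a\gg0$. Then $\dim X=n$ and $K_X$ is nef.

We evaluate Koszul cycles on the family $\xi$, following Voisin \cite{Vo}. Set
\[
E=\tau_*(L|_\xi)=\bigoplus_{j=0}^p(eB_S+j\Lambda),\qquad \det E=keB_S+\kappa\Lambda,\qquad\kappa=\binom k2 .
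\]
The Koszul complex of the surjection $\tau^*E\to L|_\xi$ gives an exact sequence on $\xi$:
\[
0\lra\tau^*\det E\otimes B\lra\Lambda^p\tau^*E\otimes(B+L)\lra\Lambda^{p-1}\tau^*E\otimes(B+2L).
\]
(In this display $\Lambda^i$ denotes an exterior power.) Let $\mathcal Z\subseteq\bigwedge^pH^0(L)\otimes H^0(B+L)$ be the space of Koszul cycles. An element of $\mathcal Z$ restricts to a section of the middle term that is killed by the second map. We thus obtain a linear map
\[
\beta:\mathcal Z\lra H^0(\xi,\tau^*\det E\otimes B)=\bigoplus_{j=0}^pH^0(S,B_S+j\Lambda+\det E).
\]
It sends the boundary of $(s_0\wedge\dots\wedge s_p)\otimes v$ to the product of $v|_\xi$ with the section $s_0\wedge\dots\wedge s_p$ of $\det E$.

We claim that $\beta$ is surjective. Choose sections as in \eqref{sections}, with $\mu\in\Sym^jT$ and $\mu_i=y^i$ for some $y\in T$. The element
\[
\gamma=\sum_{i=0}^p(-1)^i\big(\sigma g_0\wedge\dots\wedge\widehat{\sigma g_i}\wedge\dots\wedge\sigma g_p\big)\otimes fg_i
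\]
is a cycle, since formally it is the boundary of $(\sigma g_0\wedge\dots\wedge\sigma g_p)\otimes f/\sigma$. As $\sigma|_\xi$ is pulled back from $S$, we find
\[
\beta(\gamma)=\bar\sigma^{\,p}\cdot f|_\xi\cdot(g_0\wedge\dots\wedge g_p)=\bar f\,\bar\sigma^{\,p}\,b_0\cdots b_p\cdot\lambda(\mu)\,\lambda(y)^\kappa ,
\]
which lies in the $j^{\text{th}}$ summand. By \eqref{span}, these elements span
\[
H^0\big((ke+1)B_S\big)\cdot\lambda(T)^{j+\kappa}.
\]
Now $(ke+1)B_S-2\Lambda$ is ample, because $3ke\ge603\,\ell^2/288>2\ell^2$. So \eqref{CM} shows that this span is the whole $j^{\text{th}}$ summand, and the claim follows.

Put $R=p\Theta+\det E$. Projecting onto the summands with $j\ge d$, we get a surjection $\mathcal Z\to H^0(\GG\otimes R)$. By Lemma \ref{small} it carries the boundaries into $V_0\cdot H^0(R)$. To conclude that $K_{p,1}(X,B;L)\ne0$, it remains to verify the inequality in \eqref{count}.

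Measure classes in units of $\Lambda$. Then $a_j\ge j$ for $d\le j\le p$, and $u=\kappa+x$, where $x$ is the class of $p\Theta+keB_S$. We have
\[
x\ \le\ \frac{4(ke+1)}{\ell^2}\ \le\ \frac{8pe}{\ell^2}\ \le\ \frac p{18}.
\]
Hence $u\le p^2$. Since $\sum_{j=d}^pj=\kappa-\binom d2$, we also have
\[
u-\sum a_j\ \le\ x+\binom d2\ \le\ \frac p9 .
\]
Therefore
\[
2u\Big(u-\sum a_j\Big)\ \le\ \frac{2p^3}9\ <\ \frac{p^3-d^3}3\ \le\ \sum a_j^2 ,
\]
as required.
\end{proof}

The same construction shows that the proof of Theorem \ref{ThmA}, which establishes the surjectivity of \eqref{Green.map}, cannot be made to give an exponent smaller than $n-4$.

\begin{proposition}\label{Green.sharp}
Fix $n\ge5$, and for $p\gg0$ put $e=\big\lfloor\frac1{3p}\binom{n-3+p}{p}\big\rfloor$. There are a smooth projective variety $X$ of dimension $n$ with $K_X$ nef, and a $p$-jet very ample line bundle $B$ on $X$, such that \eqref{Green.map} is not surjective for $L=eB+aK_X$ with $a\gg0$.
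\end{proposition}

\begin{proof}
Apply Lemma \ref{small} with $\GG=J\otimes\Theta_1$, which has rank $r=\binom{n-3+p}{p}$. The morphism
\[
\Xi\lra X\times X^k,\qquad(s,y)\longmapsto\big((s,y),(s,0),\dots,(s,0)\big)
\]
factors through $Z$, by Proposition \ref{ELY.facts}(i). Pulling back gives a map
\[
\beta':H^0\big(Z,B\boxtimes L^\bk\big)\lra H^0(S,\GG\otimes R),\qquad R=p\Theta+keB_S,
\]
which carries the image of \eqref{Green.map} into $V_0\cdot H^0(R)$.

Take sections as in \eqref{sections}, with $\bar\sigma\ne0$ and all $\mu_i=1$. In a local trivialization, $\prod_{j=1}^k(\sigma(x_0)-\sigma(x_j))$ vanishes on $Z$. So $\sigma(x_0)$ divides $\prod_j\sigma(x_j)$ on $Z$, and
\[
\frac{f(x_0)}{\sigma(x_0)}\,\prod_{j=1}^k\sigma(x_j)\,g_{j-1}(x_j)
\]
is a regular section of $B\boxtimes L^\bk$ on $Z$. Its image under $\beta'$ is $\bar f\bar\sigma^{\,p}b_0\cdots b_p\otimes\mu$. Hence $\beta'$ is surjective by \eqref{span}. In units of $\Theta_1$ we have $a_j=1$ and $u\le\frac43(ke+1)\le3pe\le r$. Thus \eqref{count} applies, and the proposition follows.
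\end{proof}

\begin{remark}
Two questions remain open. We do not know whether $c(n,p)$ is bounded in $p$ when $2\le n\le6$. Nor do we know its exact order of growth for large $n$. Since Green's condition is only sufficient for the vanishing of $K_{p,1}$, the true exponent could be well below $n$. By Proposition \ref{Green.sharp}, an exponent below $n-4$ would require working with the alternating part of \eqref{Green.map} rather than the whole map.
\end{remark}

\end{document}
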